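\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\pH}{{}^p{\mathcal H}}

\begin{document}

\title{External products of characteristic cycles\\
and the addition on an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Saito's product formulas for the singular support and the characteristic cycle of constructible complexes. It uses neither nearby cycles over general bases nor the Thom--Sebastiani theorem. The multiplicities are obtained by computing an Euler number on the square of an elliptic curve in two ways.
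\end{abstract}

Let $\cF$ and $\cG$ be constructible complexes on smooth schemes $X$ and $Y$ over a perfect field. Saito \cite[Theorem 2.2]{Ext} proved that the singular support \cite{Be} and the characteristic cycle \cite{CC} of $\cF\boxtimes\cG$ are the products of those of $\cF$ and $\cG$. We reprove this in the same generality as Theorem \ref{main}.

The proof in \cite{Ext} rests on three results: Zheng's projection formulas on the vanishing topos, Illusie's Thom--Sebastiani isomorphism \cite{Il}, and a conductor formula for local convolution going back to Laumon \cite[(2.7.2.1)]{La}. None of them is used here. We take vanishing cycles only over curves, and we need no Fourier transform, no Katz--Gabber extension and no index formula in dimension $>1$. Besides the basic properties of $SS$ and $CC$ and the standard formalism of \'etale cohomology, the inputs are de Jong's alterations and the Grothendieck--Ogg--Shafarevich formula.

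The argument runs as follows. The bound on the singular support is formal when $\cG$ is the proper direct image of a constant sheaf on a smooth scheme, and a d\'evissage reduces it to this case. To compare multiplicities, we construct proper test morphisms with a single characteristic point. The usual K\"unneth formula then replaces $\cF$ and $\cG$ by complexes $\cK$ and $\cL$ on a curve, which we are free to take to be an elliptic curve $E$. Since $\chi(E)=0$ and the addition $E\times E\to E$ is proper, the equality $\chi(\cK\boxtimes\cL)=\chi(\cK)\chi(\cL)$ is exactly the sum of the required local equalities, with no boundary terms. A covering of $E$ singles out one term of the sum.

The closest earlier work is Saito's. From \cite{Ext} we keep the outer frame: bounding one factor at a time, testing with a sum of two functions, and passing from $CC$ to $SS$ by perverse sheaves. In \cite{Notes}, the case of two curves is deduced from the index formula on a surface, and the general case from the Thom--Sebastiani theorem. The idea of localizing a global formula by a covering that kills the ramification at the other points, and that of reducing to curves by a pencil, appear for other purposes in \cite[Theorem 2.6, Proposition 2.8]{Notes}. According to \cite{Il}, Deligne's unpublished approach to the Thom--Sebastiani theorem also used compactifications. Our d\'evissage is the classical one of \cite{SGA4}; alterations are used to bound singular supports in an argument of Kuznetsov in \cite[1.3]{Be}. What appears to be new is the use of the addition on $E$, and the observation that these devices make all three results above unnecessary. Recently Saito, Xiong and Yang \cite{SXY} obtained product formulas for microlocal versions of $SS$ and $CC$, which they identify with $SS$ and with the cycle class of $CC$. That route goes through specialization and the Fourier and Radon transforms.

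\section{Vanishing cycles, coverings and pencils}

Let $k$ be a perfect field and $\Lambda$ a finite field of characteristic invertible in $k$. Sheaves are \'etale sheaves of $\Lambda$-modules, and constructible complexes are bounded. We first state the known results that will be used.

Let $X$ be smooth over $k$ and let $C\subset T^*X$ be a closed conical subset. A pair of morphisms $h\colon W\to X$, $f\colon W\to Z$ of smooth schemes is \emph{$C$-transversal} at a geometric point $w$ of $W$ if, for $\alpha\in C_{h(w)}$ and $\beta\in T^*_{f(w)}Z$,
\begin{equation}\label{trans}
h^*\alpha+f^*\beta=0\quad\text{implies}\quad\alpha=0\ \text{ and }\ \beta=0.
\end{equation}
This is an open condition on $w$. A constructible complex $\cF$ is \emph{micro-supported} on $C$ if $f$ is locally acyclic relative to $h^*\cF$ whenever $(h,f)$ is everywhere $C$-transversal.

\begin{itemize}
\item[(S1)] \cite[Theorems 1.3, 1.4] There is a smallest such $C$, denoted $SS\cF$. Its irreducible components have dimension $\dim X$, and it commutes with extension of $k$. It is the union of the singular supports of the irreducible subquotients of the perverse cohomology sheaves $\pH^i\cF$.

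\item[(S2)] \cite[Lemmas 2.1, 2.2] A locally constant complex is micro-supported on the zero section $T^*_XX$. Let $\cF$ be micro-supported on $C$. For $h\colon W\to X$ smooth, $h^*\cF$ is micro-supported on $h^*C$. For $r\colon X\to X'$ proper with $X'$ smooth, $Rr_*\cF$ is micro-supported on the set $r_\circ C$ of covectors whose pull-back at some point of $X$ lies in $C$.
\end{itemize}

In the rest of this section $k$ is algebraically closed, and points are closed points. For a morphism $f\colon V\to S$ of finite type to a smooth curve, a constructible complex $\cF$ on $V$ and $v\in V$, we set
\[
\mu_v(\cF,f)=-\dim{\rm tot}\,\phi_v(\cF,f).
\]
Here $\phi_v$ is the stalk of the vanishing cycles, and $\dim{\rm tot}$ is the alternating sum of dimension plus Swan conductor. This integer is additive in $\cF$, depends only on the restriction of $\cF$ to the strict localization $V_{(v)}$, and vanishes where $f$ is locally acyclic. If $f$ is the identity, we write $\mu_v(\cF)$; this is minus the Artin conductor.

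Let $q\colon V'\to V$ be proper. Suppose that $fq$ is locally acyclic relative to a constructible complex $\cF'$ at all but finitely many points of $q^{-1}(v)$. Vanishing cycles commute with proper direct image \cite[XIII, 2.1.7]{SGA7}, so
\begin{equation}\label{push}
\mu_v(Rq_*\cF',f)=\sum_{v'\in q^{-1}(v)}\mu_{v'}(\cF',fq).
\end{equation}

\begin{itemize}
\item[(C1)] \cite[Theorem 5.9]{CC} Let $\cF$ be micro-supported on $C=\bigcup_aC_a$, where the $C_a$ are irreducible of dimension $\dim X$. There is a unique cycle $CC\cF=\sum_am_aC_a$ with rational coefficients, independent of $C$, that satisfies the Milnor formula
\begin{equation}\label{Milnor}
\mu_w(h^*\cF,f)=(h^*CC\cF,df)_{T^*W,w}
\end{equation}
whenever $h\colon W\to X$ is \'etale, $f\colon W\to S$ is a morphism to a smooth curve, and $(h,f)$ is $C$-transversal outside $w$. The section $df$ is the pull-back of any local basis of $T^*S$.

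\item[(C2)] \cite[Lemmas 5.11, 5.13]{CC} The cycle $CC\cF$ commutes with \'etale pull-back. For a closed immersion $i$ of $X$ into a smooth scheme, $CC\,i_*\cF=\sum_am_a\,i_\circ C_a$.

\item[(C3)] \cite[Proposition 5.14]{CC} If $\cF$ is perverse, the support of $CC\cF$ is $SS\cF$.
\end{itemize}
Over a general perfect field, $CC\cF$ is the cycle obtained by descent from an algebraic closure.

We fix an elliptic curve $E$ over $k$, with origin $o$, addition $\sigma\colon E\times E\to E$ and a non-zero invariant differential $\omega$. Thus $\sigma^*\omega=(\omega,\omega)$. For a constructible complex $\cK$ on $E$, the Grothendieck--Ogg--Shafarevich formula \cite{Ra} reads
\begin{equation}\label{GOS}
\chi(E,\cK)=\sum_{s\in E}\mu_s(\cK).
\end{equation}

We now prove two elementary lemmas. The first concentrates a sheaf at the origin, up to a multiple.

\begin{lm}\label{cover}
Let $\cK$ be a constructible sheaf on $E$. There exist constructible sheaves $\cK_1,\cK_2$ on $E$ and an integer $d\geq1$ satisfying the following conditions:

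{\rm (1)} For every $s\neq o$, the sheaves $\cK_1$ and $\cK_2$ are isomorphic on $E_{(s)}$.

{\rm (2)} On $E_{(o)}$, the sheaf $\cK_1$ is isomorphic to $\cK^{\oplus d}$ and $\cK_2$ is constant.
\end{lm}

\begin{proof}
Let $r$ be the generic rank of $\cK$, and let $\Sigma$ be the finite set of points $s\ne o$ where $\cK$ is not locally constant. Let $M=k(E)[T]/(Q)$ be a finite Galois extension of $k(E)$ trivializing the generic stalk of $\cK$, with $Q$ monic of degree $d$. By weak approximation, choose a monic $Q'\in k(E)[T]$ of degree $d$ that is close to $Q$ at each $s\in\Sigma$, and close at $o$ to a polynomial with $d$ distinct roots in $k$. By Krasner's lemma, $M'=k(E)[T]/(Q')$ is an \'etale algebra that becomes isomorphic to $M$ after completion at each $s\in\Sigma$, and splits completely at $o$.

Let $\pi\colon D\to E$ be the normalization in $M'$; the curve $D$ may be disconnected. The map $\pi$ is finite of degree $d$ and \'etale above $o$, and $\pi^*\cK$ has trivial local monodromy above $\Sigma$. Let $j\colon D\setminus\pi^{-1}(\Sigma)\to D$ be the inclusion. Then $\cK'=j_*j^*\pi^*\cK$ is locally constant of rank $r$ outside $\pi^{-1}(o)$, and equals $\pi^*\cK$ near $\pi^{-1}(o)$. Since $D\times_EE_{(s)}$ is the disjoint union of the strict localizations of $D$ at the points above $s$, the sheaves $\cK_1=\pi_*\cK'$ and $\cK_2=\pi_*\Lambda^{\oplus r}$ satisfy (1) and (2).
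\end{proof}

The second provides a proper test morphism with one prescribed characteristic point.

\begin{lm}\label{pencil}
Let $X={\mathbf P}^n$ with $n\geq1$, and let $C\subset T^*X$ be a closed conical subset of dimension $n$ containing the zero section. Let $u\in X$ and $\xi\in C_u$. There exist a smooth scheme $W$, a point $w\in W$, a morphism $h\colon W\to X$ and a proper morphism $f\colon W\to U$ to an open neighborhood of $o$ in $E$ satisfying the following conditions:

{\rm (1)} We have $h(w)=u$ and $f(w)=o$, the morphism $h$ is \'etale at $w$, and $f^*\omega=h^*\xi$ at $w$.

{\rm (2)} The pair $(h,f)$ is $C$-transversal outside $w$.
\end{lm}

\begin{proof}
Call $x\in X$ \emph{bad} for a cubic form $P$ if $P(x)=0$ and $dP(x)\in C_x$, in any local trivialization of ${\mathcal O}(3)$. This says that the $1$-jet of $P$ at $x$ lies in a closed subset of dimension $n$, hence of codimension $n+1$, in the bundle $J$ of $1$-jets of ${\mathcal O}(3)$. Suppose that an affine space $A$ of cubic forms surjects onto $J_x$ for every $x$ in an open subset $X^\circ$. Then the bad pairs in $X^\circ\times A$ form a set of dimension at most $\dim A-1$. So a general member of $A$ has no bad point in $X^\circ$.

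If $l$ is a linear form with $l(x)\neq0$, the forms $l^2l'$ with $l'$ linear surject onto $J_x$. Taking for $A$ all cubic forms, we find $R$ with no bad point and with $R(u)\neq0$. Next take
\[
A=\{P\mid P(u)=0,\ d(P/R)(u)=\xi\}.
\]
This space is non-empty and stable under adding $l^2l'$ when $l(u)=0$. It therefore surjects onto $J_x$ for $x\neq u$, and we find $P\in A$ with no bad point other than $u$. As $X$ is proper, the members of the pencil spanned by $P$ and $R$ that have a bad point form a closed subset of ${\mathbf P}^1$. This subset does not contain $R$, so it is finite.

Let $\tau$ be a local parameter of $E$ at $o$ with $d\tau=\omega$ at $o$. Choose an open neighborhood $U$ of $o$ such that $\tau\colon U\to{\mathbf A}^1$ is \'etale and $P_z=P-\tau(z)R$ has no bad point for $z\in U\setminus\{o\}$. Let $W\subset X\times U$ be defined by $P_z(x)=0$, let $h,f$ be the projections, and set $w=(u,o)$. Where $R\neq0$, the scheme $W$ is the fiber product of $P/R$ and $\tau$. This gives smoothness at $w$ and (1).

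At a point $(x,z)\neq w$ of $W$, the differential $\nu$ of the equation has $X$-component $dP_z(x)\notin C_x$. In particular $\nu\neq0$, so $W$ is smooth there. A relation $h^*\alpha+f^*\beta=0$ means that $(\alpha,\beta)=\lambda\nu$ for some $\lambda\in k$. If $\alpha\in C_x$, this forces $\lambda=0$, which proves (2).
\end{proof}

\section{External products}

In this section $k$ is again a perfect field, $X$ and $Y$ are smooth over $k$, and $\cF$ and $\cG$ are constructible complexes on $X$ and on $Y$.

\begin{pr}\label{half}
If $\cF$ is micro-supported on $C$, then $\cF\boxtimes\cG$ is micro-supported on $C\times T^*Y$.
\end{pr}

\begin{proof}
We may assume that $X$ and $Y$ are affine. Suppose first that $\cG=R\pi_*\Lambda$, where $\pi\colon Y'\to Y$ is proper and $Y'$ is smooth. By proper base change and the projection formula, $\cF\boxtimes\cG=R(1\times\pi)_*{\rm pr}_1^*\cF$. By (S2), this is micro-supported on $(1\times\pi)_\circ(C\times T^*_{Y'}Y')\subset C\times T^*Y$.

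Every constructible sheaf on $Y$ embeds in $\pi_*\Lambda$ for such a $\pi$. Indeed, it embeds in $\rho_*\Lambda$ for some finite morphism $\rho\colon Y_1\to Y$ \cite[IX, 2.14]{SGA4}. Since $k$ is perfect, \cite[Theorem 4.1]{dJ}, applied to the irreducible components of $Y_1$, gives a proper surjection $Y'\to Y_1$ with $Y'$ smooth. For the composite $\pi$, the map $\rho_*\Lambda\to\pi_*\Lambda$ is injective.

Now fix a $C\times T^*Y$-transversal pair $h\colon W\to X\times Y$, $f\colon W\to Z$, a geometric point $w$ of $W$ with image $z$ in $Z$, and a geometric point $t$ of $Z_{(z)}$. Let $\Phi(\cG)$ be the cone of
\[
h^*(\cF\boxtimes\cG)_w\longrightarrow
R\Gamma\bigl(W_{(w)}\times_{Z_{(z)}}t,\ h^*(\cF\boxtimes\cG)\bigr).
\]
Formed with functorial resolutions, $\Phi$ is a triangulated functor. We have to show that it is zero.

As $\cF$ is bounded and $\Lambda$ is a field, there is an integer $q$ such that $\Phi(\cG)\in D^{\geq q}$ for every constructible sheaf $\cG$. By truncation, the same then holds for every constructible complex in $D^{\geq0}$. Given a constructible sheaf $\cG$, choose an embedding $\cG\to\pi_*\Lambda$ as above. The cone $\cG'$ of $\cG\to R\pi_*\Lambda$ is constructible and lies in $D^{\geq0}$. Since $\Phi(R\pi_*\Lambda)=0$, we get
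\[
\Phi(\cG)\simeq\Phi(\cG')[-1]\in D^{\geq q+1}.
\]
Thus $q$ can be increased indefinitely, and $\Phi=0$.
\end{proof}

We write $\boxtimes$ also for the bilinear product of cycles, from $T^*X$ and $T^*Y$ to $T^*X\times T^*Y=T^*(X\times Y)$.

\begin{thm}[{Saito \cite[Theorem 2.2]{Ext}}]\label{main}
Let $\cF$ and $\cG$ be constructible complexes on smooth schemes $X$ and $Y$ over a perfect field $k$.

{\rm 1.} If $\cF$ is micro-supported on $C$ and $\cG$ on $C'$, then $\cF\boxtimes\cG$ is micro-supported on $C\times C'$.

{\rm 2.} $CC(\cF\boxtimes\cG)=CC\cF\boxtimes CC\cG$.

{\rm 3.} $SS(\cF\boxtimes\cG)=SS\cF\times SS\cG$.
\end{thm}

Assertion 2 will be reduced to the following identity.

\begin{lm}\label{ell}
Assume that $k$ is algebraically closed. For constructible complexes $\cK$ and $\cL$ on the elliptic curve $E$, we have
\begin{equation}\label{mult}
\mu_{(o,o)}(\cK\boxtimes\cL,\sigma)=\mu_o(\cK)\cdot\mu_o(\cL).
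\end{equation}
\end{lm}

\begin{proof}
For closed points $s,t\in E$, set
\[
\delta_{s,t}(\cK,\cL)=\mu_{(s,t)}(\cK\boxtimes\cL,\sigma)-\mu_s(\cK)\mu_t(\cL).
\]
This is additive in each variable, so we may assume that $\cK$ and $\cL$ are sheaves. It depends only on their restrictions to $E_{(s)}$ and $E_{(t)}$.

If $\cK$ is locally constant near $s$, both terms of $\delta_{s,t}$ vanish. For the first term, $\cK\boxtimes\cL$ is micro-supported on $T^*_EE\times T^*E$ near $(s,t)$ by Proposition \ref{half}, and $\sigma^*\omega=(\omega,\omega)$ avoids this set, so $\sigma$ is locally acyclic there. The same holds if $\cL$ is locally constant near $t$. In particular $\sigma$ is locally acyclic outside a finite set. By (\ref{push}), (\ref{GOS}) and the K\"unneth formula,
\begin{align*}
\sum_{s,t}\mu_{(s,t)}(\cK\boxtimes\cL,\sigma)
&=\chi\bigl(E,R\sigma_*(\cK\boxtimes\cL)\bigr)\\
&=\chi(E,\cK)\,\chi(E,\cL)=\sum_{s,t}\mu_s(\cK)\mu_t(\cL).
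\end{align*}
Thus, for all constructible sheaves $\cK$ and $\cL$,
\begin{equation}\label{sum}
\sum_{s,t}\delta_{s,t}(\cK,\cL)=0.
\end{equation}

Take $\cK_1,\cK_2$ and $d$ as in Lemma \ref{cover}, and subtract (\ref{sum}) for $(\cK_2,\cL)$ from (\ref{sum}) for $(\cK_1,\cL)$. The terms with $s\neq o$ cancel. For $s=o$ we have $\delta_{o,t}(\cK_1,\cL)=d\cdot\delta_{o,t}(\cK,\cL)$ and $\delta_{o,t}(\cK_2,\cL)=0$. Hence $\sum_t\delta_{o,t}(\cK,\cL)=0$ for all $\cK$ and $\cL$. The same subtraction in the second variable, applied to this identity, gives $\delta_{o,o}(\cK,\cL)=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
1. Apply Proposition \ref{half} to each factor. By (S1), $SS(\cF\boxtimes\cG)$ lies in both $C\times T^*Y$ and $T^*X\times C'$, hence in $C\times C'$.

2. We may assume that $k$ is algebraically closed and that $X$ and $Y$ are affine. Embed them in affine spaces and extend the complexes by zero to the projective spaces. By (C2), and since $i_\circ$ is injective on cycles and commutes with products, we may assume that $X$ and $Y$ are projective spaces of positive dimension.

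Let $C=\bigcup_aC_a$ and $C'=\bigcup_bC'_b$ be the decompositions of $SS\cF\cup T^*_XX$ and $SS\cG\cup T^*_YY$ into irreducible components. By 1, we can write
\[
CC\cF=\sum_am_aC_a,\quad
CC\cG=\sum_bm'_bC'_b,\quad
CC(\cF\boxtimes\cG)=\sum_{a,b}m_{ab}\,C_a\times C'_b.
\]
Fix $a$ and $b$; we must prove $m_{ab}=m_am'_b$. Choose closed points $\xi\in C_a$ and $\xi'\in C'_b$ lying on no other component. Lemma \ref{pencil} gives $(W,w,h,f,U)$ for $(C,\xi)$ and $(W',w',h',f',U')$ for $(C',\xi')$. Set
\[
g=\sigma\circ(f\times f')\colon W\times W'\to E,
\]
so that $g^*\omega=(f^*\omega,f'^*\omega)$.

The pair $(h\times h',g)$ is $C\times C'$-transversal at every closed point $(v,v')\neq(w,w')$. Indeed, a relation as in (\ref{trans}) consists of two equations
\[
h^*\alpha+c\,f^*\omega=0,\qquad h'^*\alpha'+c\,f'^*\omega=0
\]
with $\alpha\in C$, $\alpha'\in C'$ and $c\in k$. By symmetry we may assume $v\neq w$, and the first equation gives $\alpha=0$ and $c=0$. The second then gives $\alpha'=0$, by transversality if $v'\neq w'$ and because $h'$ is \'etale at $w'$ otherwise. By 1, the morphism $g$ is therefore locally acyclic relative to $h^*\cF\boxtimes h'^*\cG$ outside $(w,w')$.

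Apply (\ref{Milnor}) on neighborhoods of $w$, $w'$ and $(w,w')$ where $h$, $h'$ and $h\times h'$ are \'etale. The section $f^*\omega$ meets $h^*C$ only at $h^*\xi$, and similarly for $f'^*\omega$. Hence the intersection numbers $e=(h^*C_a,f^*\omega)_w$ and $e'=(h'^*C'_b,f'^*\omega)_{w'}$ are positive, and no other component contributes. The intersection number of $h^*C_a\times h'^*C'_b$ with $g^*\omega$ is $ee'$, because the Koszul complex computing it is the tensor product over $k$ of those computing $e$ and $e'$. We obtain
\begin{equation}\label{three}
\begin{gathered}
\mu_w(h^*\cF,f)=m_ae,\qquad
\mu_{w'}(h'^*\cG,f')=m'_be',\\
\mu_{(w,w')}(h^*\cF\boxtimes h'^*\cG,g)=m_{ab}\,ee'.
\end{gathered}
\end{equation}

Let $\cK$ and $\cL$ be the extensions by zero to $E$ of $Rf_*h^*\cF$ and $Rf'_*h'^*\cG$. Since $f$ and $f'$ are proper, the K\"unneth formula \cite[XVII, 5.4.3]{SGA4} gives
\[
R(f\times f')_*(h^*\cF\boxtimes h'^*\cG)\simeq(\cK\boxtimes\cL)|_{U\times U'}.
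\]
By (\ref{push}) for $q=f$, $f'$ and $f\times f'$, the three numbers in (\ref{three}) equal $\mu_o(\cK)$, $\mu_o(\cL)$ and $\mu_{(o,o)}(\cK\boxtimes\cL,\sigma)$. So (\ref{mult}) reads $m_{ab}\,ee'=m_ae\cdot m'_be'$, and $m_{ab}=m_am'_b$.

3. The inclusion $\subset$ follows from 1. For the converse we may assume that $k$ is algebraically closed. The functor $\boxtimes$ is exact for the perverse $t$-structures \cite[4.2.8]{BBD}. If $\cF$ and $\cG$ are perverse, the equality thus follows from 2 and (C3) by taking supports. In general, by the same exactness, the composite
\[
{}^p\tau_{\leq i}\cF\boxtimes{}^p\tau_{\leq j}\cG
\to\cF\boxtimes\cG\to
{}^p\tau_{\geq i}\cF\boxtimes{}^p\tau_{\geq j}\cG
\]
induces on $\pH^{i+j}$ the identity of $\pH^i\cF\boxtimes\pH^j\cG$. This perverse sheaf is therefore a direct summand of $\pH^{i+j}(\cF\boxtimes\cG)$. By (S1) and the perverse case, $SS(\cF\boxtimes\cG)$ contains $SS(\pH^i\cF)\times SS(\pH^j\cG)$ for all $i,j$. The union of these sets is $SS\cF\times SS\cG$.
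\end{proof}

As in \cite{Ext}, the compatibility with smooth pull-back follows.

\begin{cor}\label{smooth}
If $h\colon W\to X$ is smooth of relative dimension $d$, then $CC\,h^*\cF=(-1)^dh^*CC\cF$.
\end{cor}

\begin{proof}
Locally on $W$, the morphism $h$ factors through an \'etale morphism to $X\times{\mathbf A}^d$. Apply (C2) and Theorem \ref{main}.2 to the constant sheaf on ${\mathbf A}^d$, whose characteristic cycle is $(-1)^d$ times the zero section \cite[Lemma 5.11]{CC}.
\end{proof}

Everything we have quoted from \cite{CC} precedes its Proposition 5.17 on smooth pull-back. In particular, neither the integrality of $CC$ nor the index formula \cite[Theorem 7.13]{CC} has been used, so Corollary \ref{smooth} can serve in their proofs without circularity.

\begin{thebibliography}{99}

\bibitem{SGA4}
M.~Artin, A.~Grothendieck, J.-L.~Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), tome 3,
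Lecture Notes in Math.\ 305, Springer, 1973.

\bibitem{Be}
A.~Beilinson, \emph{Constructible sheaves are holonomic},
Selecta Math.\ 22 (2016), 1797--1819.

\bibitem{BBD}
A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers},
Ast\'erisque 100 (1982).

\bibitem{dJ}
A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations},
Publ.\ Math.\ IH\'ES 83 (1996), 51--93.

\bibitem{SGA7}
P.~Deligne, N.~Katz,
\emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 II),
Lecture Notes in Math.\ 340, Springer, 1973.

\bibitem{Il}
L.~Illusie, \emph{Around the Thom--Sebastiani theorem}, with an appendix by W.~Zheng,
Manuscripta Math.\ 152 (2017), 61--125; arXiv:1604.07004.

\bibitem{La}
G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil},
Publ.\ Math.\ IH\'ES 65 (1987), 131--210.

\bibitem{Ra}
M.~Raynaud, \emph{Caract\'eristique d'Euler--Poincar\'e d'un faisceau et cohomologie des vari\'et\'es ab\'eliennes},
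S\'eminaire Bourbaki 1964/65, expos\'e 286.

\bibitem{CC}
T.~Saito, \emph{The characteristic cycle and the singular support of a constructible sheaf},
Invent.\ Math.\ 207 (2017), 597--695.

\bibitem{Notes}
T.~Saito, \emph{Notes on the characteristic cycle of a constructible sheaf},
arXiv:1603.07865.

\bibitem{Ext}
T.~Saito, \emph{Characteristic cycle of the external product of constructible sheaves},
Manuscripta Math.\ 154 (2017), 1--12; arXiv:1607.03157.

\bibitem{SXY}
T.~Saito, J.~Xiong, E.~Yang,
\emph{Singular supports, characteristic cycles, and microlocalization of constructible sheaves},
arXiv:2609.06625.

\end{thebibliography}

\end{document}
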